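\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bd}{\partial_\infty}

\title{Cut points and Anosov subgroups of $\Sp(2n,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dey, Greenberg and Riestenberg showed that the $\Theta$-Anosov subgroups of $\Sp(2n,\R)$ are all virtually free or virtually surface groups exactly when $\Theta$ has an odd element. Their proof of the restriction, like the independent one of Pozzetti and Tsouvalas, depends on the Bonk--Kleiner theorem on circles in boundaries of hyperbolic groups, and through it on the solution of the cut point conjecture. We give a short proof that uses neither. It rests on the observation that a continuum properly contained in an antipodal set is an arc with non-empty interior in that set.
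\end{abstract}

\maketitle

\section{Introduction}

Anosov subgroups, which go back to Labourie \cite{Lab06} and Guichard--Wienhard \cite{GW12}, are word-hyperbolic subgroups of semisimple Lie groups whose Gromov boundaries sit in a flag manifold as sets of pairwise antipodal flags. The topology of such sets limits the groups that can occur. For instance, Sambarino asked whether a Borel Anosov subgroup of $\SL(n,\R)$ must be virtually free or virtually a surface group; see \cite{CT20,Dey25} for positive answers in many dimensions.

For $\Sp(2n,\R)$, the corresponding problem was solved for every set of simple roots by Dey--Greenberg--Riestenberg. Number the simple roots $1,\dots,n$, so that the $k$th root corresponds to isotropic $k$-planes. The purpose of this note is to simplify the proof of their main result.

\begin{theorem}[{\cite[Theorem 1.2]{DGR}}]\label{thm:main}
Let $n\ge 1$ and $\emptyset\ne\Theta\subset\{1,\dots,n\}$.
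\begin{enumerate}
\item[(i)] If some element of $\Theta$ is odd, then each $\Theta$-Anosov subgroup of $\Sp(2n,\R)$ is virtually free or virtually a surface group.
\item[(ii)] If all elements of $\Theta$ are even, then for each closed orientable hyperbolic $3$-manifold $M$ there is a $\Theta$-Anosov subgroup of $\Sp(2n,\R)$ isomorphic to $\pi_1(M)$.
\end{enumerate}
\end{theorem}

Part (i) was found independently by Pozzetti--Tsouvalas \cite{PT}, and was extended to relatively Anosov groups by Tsouvalas--Zhu \cite{TZ}. The proofs in \cite{DGR} and \cite{PT} both have two steps: find a circle in the Gromov boundary, then show that it is the whole boundary. For the second step, \cite{DGR} studies an involution on triples of flags, following \cite{Dey25}, while \cite{PT} has a very short argument with a skew-symmetric function. For the first step, both quote the theorem of Bonk--Kleiner \cite{BK05} that the boundary of a hyperbolic group contains a circle unless the group is virtually free. That theorem is deep. Besides a construction of quasi-arcs, it requires the local connectedness of boundaries of one-ended hyperbolic groups, which combines work of Bestvina--Mess \cite{BM91} with the solution of the cut point conjecture by Bowditch and Swarup \cite{Bow99,Swa96}.

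We remove the first step. We apply the skew-symmetric function of \cite{PT} to an arbitrary proper subcontinuum of the boundary, which is not assumed to be locally connected or to contain a path. The intermediate value theorem shows at once that all but at most two of its points are both interior points and cut points (Lemma~\ref{lem:key}). It follows that the boundary is a $1$-manifold. Thus two textbook facts about continua take the place of \cite{BK05,BM91,Bow99,Swa96}.

We still use the classical recognition of virtually free groups and virtual surface groups by their boundaries (Theorem~\ref{thm:recognition}). The earlier proofs use both halves of it too, one directly and the other as a part of \cite{BK05}.

The topological idea behind Lemma~\ref{lem:key} goes back to Eilenberg \cite{Eil41}; see Remark~\ref{rem:order}. The characterization of the circle by cut pairs has been applied to Anosov groups before, in order to place limit sets in affine charts \cite{Zim21,TZ}.

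\subsection*{Outline of the paper}
In \S\ref{sec:prelim} we fix definitions and state the results that we quote. Theorem~\ref{thm:main}(i) is proved in \S\ref{sec:odd}, and Theorem~\ref{thm:main}(ii) in \S\ref{sec:even}. The representation used for (ii) is the one from \cite{DGR}. We write down its boundary map and check the definition directly, where \cite{DGR} applies a general criterion from \cite{GW12}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Isotropic flags and Anosov subgroups}
Let $\omega$ be the symplectic form on $\R^{2n}$, and write $\perp$ for $\omega$-orthogonals. A point of the flag manifold $\F_\Theta$ is a nested family $x=(x^k)_{k\in\Theta}$ of isotropic subspaces with $\dim x^k=k$. Two flags $x,y$ are \emph{antipodal} if $x^k\oplus (y^k)^\perp=\R^{2n}$ for each $k\in\Theta$; equivalently, $\omega$ pairs $x^k$ with $y^k$ nondegenerately. The flags antipodal to $y$ form an open set $C(y)$, which does not contain $y$. A subset of $\F_\Theta$ is \emph{antipodal} if any two distinct points of it are.

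As in \cite[\S2.2]{DGR}, a subgroup $\Gamma<\Sp(2n,\R)$ is \emph{$\Theta$-Anosov} if it is hyperbolic and there is a continuous equivariant map $\xi\colon\bd\Gamma\to\F_\Theta$ such that:
\begin{enumerate}
\item[(A1)] $\xi(x)$ and $\xi(y)$ are antipodal whenever $x\ne y$;
\item[(A2)] $\xi$ is \emph{strongly dynamics preserving}: if $\gamma_i\in\Gamma$ satisfy $\gamma_i\to x\in\bd\Gamma$ and $\gamma_i^{-1}\to y\in\bd\Gamma$, then $\gamma_i\tau\to\xi(x)$, uniformly for $\tau$ in compact subsets of $C(\xi(y))$.
\end{enumerate}
See \cite{GW12,KLP17} for equivalent definitions. By (A1), $\xi$ is a homeomorphism onto an antipodal set.

\subsection{Continua}
By a \emph{continuum} we mean a compact connected metrizable space $K$ with more than one point. A point $x\in K$ is a \emph{cut point} if $K\setminus\{x\}$ is disconnected. We use two elementary facts, the second due to R.~L.~Moore.
\begin{enumerate}
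\item[(C1)] Every continuum properly contains a continuum \cite[Corollary 5.5]{Nad92}.
\item[(C2)] A continuum with at most two non-cut points is an arc, that is, homeomorphic to $[0,1]$ \cite[Theorems 6.6 and 6.17]{Nad92}.
\end{enumerate}

\subsection{Boundaries of hyperbolic groups}
The boundary of a hyperbolic group $\Gamma$ is compact and metrizable. If it is infinite, then $\Gamma$ acts on it minimally. So does each finite index subgroup of $\Gamma$, since it has the same boundary. The following standard theorem converts information about $\bd\Gamma$ into information about $\Gamma$; see the survey \cite{KB02}.

\begin{theorem}\label{thm:recognition}
Let $\Gamma$ be a hyperbolic group.
\begin{enumerate}
\item[(a)] If $\bd\Gamma$ is totally disconnected (possibly empty), then $\Gamma$ is virtually free \cite{Sta71,Dun85}.
\item[(b)] If $\bd\Gamma$ is a circle, then $\Gamma$ is virtually the fundamental group of a closed hyperbolic surface \cite{Tuk88,Gab92,CJ94,Fre95}.
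\end{enumerate}
\end{theorem}

\section{Anosov subgroups of $\Sp(2n,\R)$}

\subsection{Restrictions from an odd root}\label{sec:odd}

The restriction comes from a property of antipodal sets that involves no group.

\begin{lemma}[Key Lemma]\label{lem:key}
Suppose that $\Theta$ contains an odd integer $k$. Let $\Lambda\subset\F_\Theta$ be antipodal and let $K\subsetneq\Lambda$ be a continuum. Then $K$ is an arc with non-empty interior in $\Lambda$.
\end{lemma}

\begin{proof}
Fix $p\in\Lambda\setminus K$ and a basis $(p_i)$ of $p^k$. For $x,y\in\Lambda\setminus\{p\}$, choose bases $(x_i)$ of $x^k$ and $(y_i)$ of $y^k$, and put
\[
f(x,y)=\frac{\det\big(\omega(x_i,y_j)\big)}{\det\big(\omega(x_i,p_j)\big)\,\det\big(\omega(y_i,p_j)\big)} .
\]
The denominator is nonzero by antipodality. The quotient does not depend on the bases of $x^k$ and $y^k$, which can locally be chosen continuously, so $f$ is continuous. Since $k$ is odd and $\Lambda$ is antipodal,
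\[
f(y,x)=-f(x,y),\qquad\text{and}\qquad f(x,y)\neq 0\ \text{ for } x\neq y .
\]
Consider the open subset of $\Lambda$
\[
U=\{x\in\Lambda\setminus\{p\} :\ f(x,\cdot)\text{ takes both positive and negative values on }K\}.
\]
If $x\in U$, then $f(x,\cdot)$ has a zero on the connected set $K$, and this zero can only be $x$. Hence $U\subset K$. Moreover, each $x\in U$ is a cut point of $K$, because the sign of $f(x,\cdot)$ disconnects $K\setminus\{x\}$.

If $x\in K\setminus U$, then $f(x,\cdot)$ has a single sign on $K\setminus\{x\}$. By skew-symmetry, any two such points have opposite signs, so there are at most two of them. Thus $U$ is non-empty, and $K$ is an arc by (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\Gamma$ be $\Theta$-Anosov, and identify $\bd\Gamma$ with the antipodal set $\xi(\bd\Gamma)$. By Theorem~\ref{thm:recognition}, it is enough to show that $\bd\Gamma$ is totally disconnected or a circle.

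Suppose that some component of $\bd\Gamma$ has more than one point. By (C1) there is a continuum $K\subsetneq\bd\Gamma$, so by Lemma~\ref{lem:key} some open subset of $\bd\Gamma$ is homeomorphic to $\R$. By minimality, its translates cover $\bd\Gamma$. So $\bd\Gamma$ is a closed $1$-manifold, that is, a finite disjoint union of circles. The stabilizer of one of these circles has finite index in $\Gamma$, and therefore acts minimally on $\bd\Gamma$. Hence that circle is all of $\bd\Gamma$.
\end{proof}

The next two remarks are not needed for the proof.

\begin{remark}\label{rem:order}
Up to normalization, $f$ is the function used in \cite{PT}, and its skew-symmetry corresponds to the identity for minors in \cite[Lemma 3.2]{DGR}. That such a function orders a connected space is essentially a theorem of Eilenberg \cite{Eil41}. This gives the following substitute for (C2).

On $K$, write $x<y$ if $f(x,y)>0$. For $a<b$, the set $\{z: b<z,\ z<a\}$ equals $\{z: b\le z,\ z\le a\}$, so it is open and closed. It omits $a$, so it is empty. Hence $<$ is a linear order. Its rays are open and $K$ is compact, so the order topology is the topology of $K$. As $K$ is compact, connected and separable, it is an arc by Cantor's characterization of the ordered set $[0,1]$.
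\end{remark}

\begin{remark}
Apart from Theorem~\ref{thm:recognition}, hyperbolicity was used only to obtain minimality. The argument therefore shows the following, when $\Theta$ has an odd element. If a group acts by homeomorphisms on a compact antipodal set $\Lambda\subset\F_\Theta$, and all its finite index subgroups act minimally, then $\Lambda$ is totally disconnected or a circle. The group need not be finitely generated.
\end{remark}

\subsection{Examples from $\SL(2,\C)$}\label{sec:even}

Now let $\Theta$ consist of even integers, so that $n\ge2$. The holonomy of a closed orientable hyperbolic $3$-manifold lifts to $\SL(2,\C)$ \cite{Cul86}, so its fundamental group is isomorphic to a uniform lattice in $\SL(2,\C)$. Theorem~\ref{thm:main}(ii) is thus a case of the following statement.

\begin{proposition}
There is an injective homomorphism $\rho\colon\SL(2,\C)\to\Sp(2n,\R)$ such that $\rho(\Gamma)$ is $\Theta$-Anosov for every convex cocompact $\Gamma<\SL(2,\C)$.
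\end{proposition}

\begin{proof}
Let $d$ be the largest odd integer less than $n$, and let $S=\Sym^d\C^2$. Restricting $\det^{\otimes d}$ to symmetric tensors gives an $\SL(2,\C)$-invariant bilinear form $\Omega$ on $S$ with $\Omega(u^d,v^d)=\det(u,v)^d$. It is skew because $d$ is odd. For any basis $u,v$ of $\C^2$, the monomials $w_r=u^{d-r}v^r$, $0\le r\le d$, satisfy
\begin{equation}\label{eq:pairing}
\Omega(w_r,w_s)\ne0\iff r+s=d,
\end{equation}
as one sees by expanding $\Omega\big((u+\alpha v)^d,(u+\beta v)^d\big)=(\beta-\alpha)^d\det(u,v)^d$. So $\operatorname{Re}\Omega$ is a real symplectic form on $S$. Identify $(\R^{2n},\omega)$ with the orthogonal sum of $(S,\operatorname{Re}\Omega)$ and a symplectic space $E$ of dimension $0$ or $2$. Let $\rho$ be the natural action on $S$, extended trivially to $E$. An element of $\ker\rho$ fixes every line of $\C^2$, and $-I$ acts on $S$ by $-1$. Hence $\rho$ is injective.

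For $[u]\in\C\mathbb{P}^1$ and $2j\in\Theta$, put
\[
\xi([u])^{2j}=u^{d-j+1}\cdot\Sym^{j-1}\C^2=\Span_\C\{w_0,\dots,w_{j-1}\}.
\]
Since $2j\le d+1$, these subspaces are isotropic by \eqref{eq:pairing}. They define a continuous $\rho$-equivariant map $\xi\colon\C\mathbb{P}^1\to\F_\Theta$. We check (A1) and (A2) for its restriction to the limit set $\bd\Gamma\subset\C\mathbb{P}^1$.

A complex subspace of $S$ has the same orthogonal for $\Omega$ as for $\operatorname{Re}\Omega$. So for $[v]\ne[u]$, \eqref{eq:pairing} gives
\[
\big(\xi([v])^{2j}\big)^\perp=\Span_\C\{w_j,\dots,w_d\}\oplus E .
\]
This is a complement of $\xi([u])^{2j}$, which proves (A1).

For (A2), take $(u,v)=(e_1,e_2)$ and $a_t=\mathrm{Diag}(e^t,e^{-t})$. Then $\rho(a_t)$ multiplies $w_r$ by $e^{(d-2r)t}$ and fixes $E$ pointwise. For $t\ge0$, each of its eigenvalues on $\xi([e_1])^{2j}$ is thus at least $e^t$ times each of its eigenvalues on $(\xi([e_2])^{2j})^\perp$. If $\tau\in C(\xi([e_2]))$, then $\tau^{2j}$ is the graph of a real linear map from the first of these spaces to the second. Hence, as $t\to\infty$,
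\begin{equation}\label{eq:contraction}
\rho(a_t)\tau\to\xi([e_1])\quad\text{uniformly on compact subsets of } C(\xi([e_2])).
\end{equation}
Now let $\gamma_i\to x$ and $\gamma_i^{-1}\to y$, and write $\gamma_i=g_ia_{t_i}h_i$ with $g_i,h_i\in\SU(2)$ and $t_i\to\infty$. It suffices to treat subsequences along which $g_i\to g$ and $h_i\to h$. Then $x=g[e_1]$ and $y=h^{-1}[e_2]$. If $Q\subset C(\xi(y))$ is compact, the sets $\rho(h_i)Q$ eventually lie in one compact subset of $C(\xi([e_2]))$. By \eqref{eq:contraction}, $\rho(\gamma_i)\tau\to\rho(g)\xi([e_1])=\xi(x)$ uniformly for $\tau\in Q$.
\end{proof}

\end{document}
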